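\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\fp}{\mathbb P_\Phi}
\newcommand{\fe}{\mathbb E_\Phi}
\newcommand{\Q}{\mathbf Q}
\newcommand{\ind}{\mathbf 1}
\newcommand{\FF}{\mathcal F/\mathcal F}
\newcommand{\IF}{\mathcal I/\mathcal F}
\newcommand{\II}{\mathcal I/\mathcal I}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title{Cardinality Classification for\\ Arbitrary Families of Point-Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cardinality classification of Baccelli and Haji-Mirsadeghi describes
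the iterates of one point-shift on a stationary point process.
It is extended here to all countable families of point-shifts, with no
commutation or ergodicity assumption. The point-shifts may be applied
along any infinite word that contains all finite words.
There are again three classes, and they are governed by a subset of the
process, the core, which does not depend on the word.
The graphs that can carry an evaporating finite family are then
characterized. The only obstruction is a bi-infinite sequence of finite
sets, each of which sends all its edges into the next.
Finally, when the flow is free, the edges of a strongly connected graph can
be distributed among flow-adapted point-shifts in such a way that the foils
along one deterministic word are the cyclic classes of the graph.
\end{abstract}

\tableofcontents

\section{Introduction}

A point-shift moves every point of a stationary point process to a point
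of the process, by a rule that commutes with translations. Two points are
in the same foil if some iterate of the point-shift merges them.
Baccelli and Haji-Mirsadeghi \cite{BH} proved that the connected
components of the graph of a point-shift are of three kinds. A component
is finite and contains a cycle ($\FF$), or it has finite foils and a
unique bi-infinite path ($\IF$), or it has infinite foils and evaporates
($\II$), which means that its iterated images decrease to the empty set.

This paper considers several point-shifts acting on the same process.
Their joint graph need no longer resemble a forest, since every flow-adapted
directed graph of constant out-degree is of this form. Moreover, the foils and
the limit image now depend on the order in which the point-shifts are applied.

The main result, Theorem \ref{thm:class}, is that the classification
nevertheless holds for every countable family, along every word in which all
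finite words occur. A foil is finite exactly when its trajectories enter
a set, the \emph{core}, which is independent of the word. The limit image
along one word meets each finite foil of \emph{any other} word in exactly one
point, and all finite foils have the same weight. In general the class belongs
to a point rather than to a component (Example \ref{ex:mixed}). It is constant
on strongly connected components, and on all components if the point-shifts
commute. For one point-shift this is the theorem of \cite{BH}.

In \cite{BH}, evaporation can also be read from the graph: it amounts to
the absence of cycles and bi-infinite paths. Theorem \ref{thm:tube} extends this
to every finite out-degree. For a typical distribution of the edges among the
point-shifts, each infinite component of the core is a \emph{tube}, that is, a
bi-infinite path whose vertices are replaced by finite sets. This gives a
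necessary and sufficient condition for a graph to carry an evaporating family.
Theorem \ref{thm:sync} exhibits a behavior that one point-shift cannot
have: an infinite component may consist of finitely many foils, even of one.
If the flow is free, the least conceivable number of foils is attained on every
strongly connected graph.

The earlier extensions of \cite{BH} known to us change the underlying
space and keep a single map. The classification was proved for unimodular
networks by Baccelli, Haji-Mirsadeghi and Khezeli \cite{BHK}, and for
unimodular groups by Murphy \cite{Mu}. Tserunyan and Tucker-Drob \cite{TT}
study acyclic maps in the measure class preserving setting, and Baccelli and
Khezeli \cite{BK} study the indistinguishability of components and foils.
Commuting Borel maps are considered in \cite{SWY}, from the point of view of
hyperfiniteness.

Several ideas below come from the theory of maps of a \emph{finite} set. There,
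minimal images cannot be compressed any further, and Friedman \cite{Fr} proved
that the states split into synchronizable sets of equal stationary weight.
See \cite{Ya,GH} for random compositions. The finite counterpart of Theorem
\ref{thm:sync} is the road coloring theorem of Trahtman \cite{Tr}, in its
periodic form \cite{BP,BF}. It is used here only for finite parts of the graph.

Sections \ref{sec:disc} and \ref{sec:pp} contain the deterministic and the
probabilistic definitions. The classification is proved in Section
\ref{sec:class}. Section \ref{sec:geom} deals with the shape of the core, and
Section \ref{sec:sync} with the number of foils.

\section{Discrete Foliations along Words}\label{sec:disc}

\subsection{Foils, Primeval Points and the Core}

Let $A$ be a non-empty, finite or countable alphabet and let $(F_a)_{a\in A}$ be
maps of a countable set $X$ into itself. For a finite word $s=a_1\cdots a_n$, put
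$F_s=F_{a_n}\circ\cdots\circ F_{a_1}$, so that $F_{st}=F_t\circ F_s$.

The \emph{graph} $\Gamma$ of the family has an edge of color $a$ from $x$ to
$F_a(x)$, for all $x$ and $a$. The set of out-neighbors of $B\subset X$ is
$\Gamma(B)$, and $\Gamma^{-n}(B)$ is the set of points with a path of length
exactly $n$ into $B$. Paths and cycles are directed, and cycles are simple.
Connectedness and components refer to the undirected graph induced on the set in
question. A set $B$ is \emph{closed} if $\Gamma(B)\subset B$. A \emph{sink} is a
non-empty, closed and strongly connected set.

A \emph{future} is a word $\alpha=a_1a_2\cdots$, with prefixes
$\alpha_n=a_1\cdots a_n$. A \emph{past} is a word $\beta=\cdots b_2b_1$, with
suffixes $\beta_n=b_n\cdots b_1$. Such a word is \emph{rich} if every finite word
occurs in it as a block of consecutive letters. Adding or deleting finitely many
letters preserves richness.

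\begin{defi}
The \emph{trajectory} of $x$ along $\alpha$ is $\{F_{\alpha_n}(x):n\ge0\}$.
The \emph{foil} of $x$ and the set of \emph{primeval} points are
\[
L_\alpha(x)=\{y:\ \exists n,\ F_{\alpha_n}(y)=F_{\alpha_n}(x)\},
\qquad P_\beta=\bigcap_{n} F_{\beta_n}(X).
\]
\end{defi}

The sets $F_{\beta_n}(X)$ decrease. Hence, if the maps are finite-to-one,
\begin{equation}\label{eq:push}
F_s(P_\beta)=P_{\beta s},
\end{equation}
because a finite fiber that meets all these sets meets their intersection.

\begin{defi}
A set is \emph{unavoidable} if it is finite and meets $F_s(X)$ for every
finite word $s$. The \emph{core} $K$ is the union of the unavoidable sets that
are minimal for inclusion.
\end{defi}

With one letter, there is one future and one past, and both are rich. Foils and
primeval points are then those of \cite{BH}, and the core is the primeval set.

\subsection{Stationary Weights}

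Fix probabilities $\lambda_a>0$ on $A$, uniform if $A$ is finite, and put
$\lambda(x,B)=\sum_a\lambda_a\ind\{F_a(x)\in B\}$. For $v:X\to[0,\infty)$,
write $v(B)=\sum_{x\in B}v(x)$. The function $v$ is a \emph{stationary weight} if
\begin{equation}\label{eq:stat}
v(B)=\sum_x v(x)\lambda(x,B)\qquad\text{for all } B\subset X.
\end{equation}

\begin{lem}\label{lem:cons}
Let $v$ be a stationary weight and $V=\{v>0\}$.
\begin{enumerate}
\item[(i)] $V$ is closed, and a finite sink that meets $V$ is a component of $V$.
\item[(ii)] If $B'=V\cap\Gamma^{-1}(B)$ and $v(B')\le v(B)<\infty$, then
$v(B')=v(B)$ and $\Gamma(B')\subset B$.
\end{enumerate}
\end{lem}

\begin{proof}
$V$ is closed since $v(F_a(x))\ge\lambda_av(x)$. A finite sink $B$ meeting $V$ is
thus contained in $V$. Its own points already contribute $v(B)$ to the sum in
(\ref{eq:stat}), so no edge enters it from $V\setminus B$. In (ii),
(\ref{eq:stat}) forces $\lambda(x,B)=1$ for every $x\in B'$.
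\end{proof}

\section{Point Processes and Families of Point-Shifts}\label{sec:pp}

\subsection{Mass Transport}

Let $\R^d$ act measurably on a standard Borel probability space $(\Omega,\p)$,
by a flow that preserves $\p$. A measurable random object is \emph{flow-adapted}
if it is equivariant under this action. Throughout, $\Phi$ is a simple
flow-adapted point process of finite positive intensity, identified with its
support. Its Palm probability and expectation are $\fp$ and $\fe$.
A \emph{point-shift} is a flow-adapted map of $\Phi$ into itself. The notions of
Section \ref{sec:disc} are applied to $X=\Phi$ and a family $(F_a)_{a\in A}$ of
point-shifts.

For a flow-adapted set $S\subset\Phi$, put $\mu(S)=\fp[0\in S]$. If $\mu(S)=0$,
then $S$ is almost surely (a.s.) empty. The mass transport principle \cite{LT}
states that $\fe\sum_y m(0,y)=\fe\sum_x m(x,0)$ for flow-adapted $m\ge0$.
Two of its standard consequences will be used; see \cite{BH,BHK}.

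\begin{description}
\item[(M1)] A point-shift $G$ is a.s.\ finite-to-one, and for flow-adapted $S$,
\[
\mu(G(S))=\fe\big[\,|S\cap G^{-1}(G(0))|^{-1};\ 0\in S\,\big].
\]
Thus $\mu(G(S))\le\mu(S)$, with equality only if $G$ is a.s.\ injective on $S$.
\item[(M2)] A.s., no infinite element of a flow-adapted partition meets a given
flow-adapted set in a finite non-empty set.
\end{description}

\subsection{Recolorings}\label{sec:recol}

This subsection is needed only in Sections \ref{sec:geom} and \ref{sec:sync},
where $A$ is finite. A \emph{coloring} $c$ assigns a permutation $c_x$ of $A$ to
each point $x$. It defines maps $F^c_a(x)=F_{c_x(a)}(x)$, whose graph is again
$\Gamma$, apart from the colors. A \emph{recoloring} is a flow-adapted coloring.
The families $F^c$ obtained from recolorings are all the families of point-shifts
with graph $\Gamma$.

Modulo null sets, the recolorings form a complete metric space for the distance
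$\mu(c\ne c')$. A property is \emph{generic} if it holds on a dense $G_\delta$
subset of this space. Call an event depending on $c$ \emph{finitely certified}
if, whenever it holds for $c$, it holds for all colorings that agree with $c$ on
some finite set. Its Palm probability is then lower semicontinuous in $c$. Indeed,
a convergent sequence of recolorings has a subsequence that is a.s.\ eventually
constant at every point, and Fatou's lemma applies.

The flow is \emph{free} if almost every $\omega$ has a trivial stabilizer. This is
the case for the Poisson process, and for any a.s.\ non-empty process equipped with
independent uniform marks. For a free flow, the equivalence relation obtained by
moving the origin to another point is hyperfinite \cite{CFW}; see
\cite{HP,Ti,Me} for formulations in terms of point processes. In other words,
there is a \emph{clumping}: a sequence $\Pi_n$ of coarser and coarser flow-adapted
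partitions of $\Phi$ into finite cells, such that a.s.\ any two points are
eventually in the same cell. All choices among finitely many finite configurations
are made below using the lexicographic order of $\R^d$, and are therefore
flow-adapted.

\section{Cardinality Classification}\label{sec:class}

\subsection{The Three Classes}

\begin{thm}[Cardinality classification for a family]\label{thm:class}
Let $(F_a)_{a\in A}$ be any finite or countable family of point-shifts, $\alpha$ a
rich future and $\beta$ a rich past. Almost surely, the core $K$ is closed and
contains $P_\beta$, and each point of $\Phi$ belongs to one of three classes.
\begin{description}
\item[Class $\FF$:] Its trajectory and its foil are finite. The trajectory enters
a finite component of $K$. This component is a sink, and it is entered by the
trajectories of finitely many points only.
\item[Class $\IF$:] Its trajectory is infinite and its foil is finite. The
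trajectory enters an infinite component of $K$.
\item[Class $\II$:] Its trajectory and its foil are infinite, and neither of them
meets $K$.
\end{description}
Each finite foil contains exactly one point of $P_\beta$. Moreover, there is a
flow-adapted stationary weight $w\le1$, independent of $\alpha$ and $\beta$, such
that $K=\{w>0\}$ and $w(L)=1$ for every finite foil $L$.
\end{thm}

\begin{defi}
The family \emph{evaporates} a component $C$ of $\Gamma$ if $C\cap K=\emptyset$.
\end{defi}

\begin{cor}\label{cor:comp}
Almost surely, the following hold for every component $C$ of $\Gamma$.
\begin{enumerate}
\item[(i)] The family evaporates $C$ if and only if $C\cap P_\beta=\emptyset$,
and if and only if all foils of $C$ are infinite. In particular, these two
properties do not depend on $\beta$ or $\alpha$.
\item[(ii)] If $C$ is strongly connected, or if the point-shifts commute, then all
points of $C$ have the same class. This class is $\FF$ exactly when $C$ is finite.
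\item[(iii)] If the point-shifts commute, then the foils do not depend on $\alpha$,
$K=P_\beta$, and each $F_a$ permutes $K$. The set $C\cap K$ is empty or is one
orbit of the group generated by these permutations.
\end{enumerate}
\end{cor}

For one point-shift, the orbit in (iii) is a cycle or a bi-infinite path, and it
meets each foil of $C$ once. This is the classification of \cite{BH}.
The proofs rest on the next two propositions.

\begin{prop}\label{prop:trans}
Let $\alpha$ and $\beta$ be rich and put $\rho=\inf_s\mu(F_s(\Phi))$. Then
\begin{equation}\label{eq:rho}
\mu(P_\beta)=\rho=\fe\big[1/|L_\alpha(0)|\big].
\end{equation}
Almost surely, every $F_s$ is injective on $P_\beta$, and $P_\beta$ has exactly one
point in each finite foil and none in an infinite foil.
\end{prop}

\begin{proof}
Since $F_{usv}(\Phi)\subset F_v(F_s(\Phi))$, (M1) gives
$\mu(F_{usv}(\Phi))\le\mu(F_s(\Phi))$. By richness, both
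$\mu(F_{\beta_n}(\Phi))$ and $\mu(F_{\alpha_n}(\Phi))$ tend to $\rho$.
The first limit is $\mu(P_\beta)$. The second is $\fe[1/|L_\alpha(0)|]$ by (M1),
as the fibers of $F_{\alpha_n}$ increase to the foils. This proves (\ref{eq:rho}).

The past $\beta s$ is rich too. So (\ref{eq:push}) gives
$\mu(F_s(P_\beta))=\rho=\mu(P_\beta)$, and $F_s$ is injective on $P_\beta$.
A foil thus contains at most one point of $P_\beta$, and by (M2) an infinite foil
contains none. Let each point of $P_\beta$ spread a unit mass uniformly over its
foil. Then
\[
\rho=\fe\big[\ind\{L_\alpha(0)\cap P_\beta\neq\emptyset\}/|L_\alpha(0)|\big].
\]
Comparison with (\ref{eq:rho}) shows that every finite foil meets $P_\beta$.
\end{proof}

Let $\gamma$ be a random past with independent letters of law $(\lambda_a)$.
Denote its law by $\Q$; it is $\Q$-a.s.\ rich. For a given sample of the process,
put
\[
w(x)=\Q[x\in P_\gamma].
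\]

\begin{prop}\label{prop:w}
Let $\alpha$ and $\beta$ be rich. Almost surely:
\begin{enumerate}
\item[(i)] $w$ is a stationary weight, and $w(F_s^{-1}(z))\le1$ for all $s$ and $z$;
\item[(ii)] for finite $B$, $w(F_{\gamma_n}^{-1}(B))\to|P_\gamma\cap B|$,
$\Q$-a.s.;
\item[(iii)] finite foils have weight $1$ and infinite foils have weight $0$;
\item[(iv)] $P_\beta\subset K=\{w>0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Fubini's theorem, for almost every sample, the almost sure conclusions of
Proposition \ref{prop:trans} hold for $\Q$-almost every past $\gamma$. Averaging
over $\gamma$ gives (iii). Injectivity and (\ref{eq:push}) give
\[
w(F_s^{-1}(B))=\mathbf E_{\Q}\,|P_{\gamma s}\cap B|.
\]
Taking $B=\{z\}$ gives the bound in (i), and averaging over words $s$ of one
letter gives stationarity. The same identity shows that $w(F_{\gamma_n}^{-1}(B))$
is the conditional expectation of $|P_\gamma\cap B|$ given $\gamma_n$. So (ii)
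follows by martingale convergence.

A finite set $B$ is unavoidable if and only if it meets $P_\gamma$ with
$\Q$-probability one. Indeed, an unavoidable set meets all the decreasing sets
$F_{\gamma_n}(\Phi)$, whereas a set that misses $F_s(\Phi)$ misses $P_\gamma$
whenever $\gamma$ ends with $s$. Since $P_\gamma\subset\{w>0\}$ $\Q$-a.s., an
unavoidable set remains so when its points of weight zero are removed. Hence
$K\subset\{w>0\}$. Conversely, if $w(x)>0$, then $L=L_\alpha(x)$ is finite and meets
$P_\gamma$ in exactly one point, $\Q$-a.s. So $L$ is unavoidable and
$L\setminus\{x\}$ is not. Any minimal unavoidable subset of $L$ contains $x$, and
$x\in K$.

In particular $K$ is closed, so the sets $F_{\beta_n}(K)$ decrease to a subset $P'$
of $P_\beta\cap K$. For every $s$, the set $F_s(K)$ contains $P_{\gamma s}$ for
$\Q$-almost all $\gamma$, whence $\mu(F_s(K))\ge\rho$. Thus
$\mu(P')\ge\rho=\mu(P_\beta)$, and $P_\beta=P'\subset K$.
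\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The two propositions give the assertions on $P_\beta$ and $w$. They also show
that $K$ is closed, and that a foil is finite if and only if it meets $K$.
This holds simultaneously for $\alpha$ and for all its tails $\alpha^{(n)}$,
defined by $\alpha=\alpha_n\alpha^{(n)}$.

If $L_\alpha(x)$ is finite, then $x$ merges with a point of $K$, so its trajectory
enters $K$. Conversely, if $y=F_{\alpha_n}(x)\in K$, then
$L_\alpha(x)=F_{\alpha_n}^{-1}(L_{\alpha^{(n)}}(y))$ is finite by (M1).
A trajectory that enters a component of $K$ stays in it. This settles the points
with an infinite trajectory.

Suppose that $x$ has a finite trajectory $T$. From each $y\in T$, some word leads
out of $T$ or into a finite sink: if all points reachable from $y$ are in $T$, they
form a finite closed set, which contains a sink. Treating the points of $T$ one
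after another, and extending the word each time, one gets a single word $s$ along
which every point of $T$ at some time leaves $T$ or enters a finite sink. As $s$
occurs in $\alpha$, the trajectory of $x$ enters a finite sink $D$.

The set $D$ is unavoidable, so it meets $K$. By Lemma \ref{lem:cons}, it is a
component of $K$. Any point whose trajectory enters $D$ has a finite foil. This
foil contains a point of $K$ whose trajectory also enters $D$, hence a point of
$D$. The points whose trajectories enter $D$ thus form a finite union of finite
foils.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:comp}]
Each foil lies in one component, which gives (i). A finite component contains only
points of class $\FF$. If $C$ is infinite and strongly connected, it contains no
finite sink, and the closed set $C\cap K$ is $\emptyset$ or $C$. This gives (ii) in
that case.

Suppose that the point-shifts commute. Every word $s$ occurs in $\alpha$ and in
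$\beta$, and $F_s$ can be moved to either end of a composition. Hence two points
are in the same foil if and only if some $F_s$ merges them, and
$P_\beta=\bigcap_sF_s(\Phi)$. Therefore $w$ is the indicator of $P_\beta=K$, and
$F_a$ permutes $K$ by (\ref{eq:push}) and Proposition \ref{prop:trans}. The orbits
are the components of $K$. Let $D\subset C$ be one of them, $y\in D$ and $x\in C$.
By commutativity, $F_s(x)=F_t(y)\in D$ for some $s,t$. If $\alpha_n=us$, then
$F_{\alpha_n}(x)=F_u(F_s(x))\in D$. All trajectories of $C$ thus enter $D$, and
$D=C\cap K$. Theorem \ref{thm:class} completes (ii) and (iii).
\end{proof}

\subsection{Comments and Examples}

Only the mass transport principle was used, so the results of this section hold
equally for families of vertex-shifts on a unimodular network.

Richness cannot be omitted. Let $F_a$ be an evaporating point-shift and $F_b$ the
identity. The core is empty, but all foils along $bbb\cdots$ are singletons.
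The hypotheses in Corollary \ref{cor:comp}(ii) cannot be omitted either.

\begin{exm}\label{ex:mixed}
Let $S$ be a point-shift with a single component, of class $\II$, for instance the
strip point-shift of the planar Poisson process \cite{FLT,BH}. For each
$y\in S(\Phi)\setminus S^2(\Phi)$, choose a point $x\in S^{-1}(y)$ and put
$F_a(x)=F_b(x)=F_b(y)=x$. In all other cases, let $F_a$ and $F_b$ agree with $S$.
The graph is connected, and the chosen points $x$ are of class $\FF$. The points of
$S^2(\Phi)$ move as under $S$. Their foils contain the image under $S^2$ of an
infinite $S$-foil, so they are of class $\II$.
\end{exm}

\section{Geometry of the Core}\label{sec:geom}

From now on $A$ is finite. For a particular family, the core can have any of a
great many shapes, since it is the whole of $\Phi$ when the point-shifts are
bijective. The rigid picture of \cite{BH} reappears after a typical recoloring.

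\begin{defi}
A \emph{channel} is a sequence $(B_n)_{n\in\Z}$ of finite non-empty sets with
$\Gamma(B_n)\subset B_{n+1}$. If the $B_n$ are pairwise disjoint and
$\Gamma(B_n)=B_{n+1}$, their union is a \emph{tube}, with \emph{levels} $B_n$.
\end{defi}

These notions do not involve the colors. A finite sink gives a constant channel.

\begin{thm}[Geometric classification]\label{thm:tube}
Let $c$ consist of independent uniform permutations attached to the points as
marks, or, if the flow is free, let $c$ be a generic recoloring. Let $\alpha$ be a
rich future. Almost surely, every infinite component of the core of $F^c$ is a
tube, and each of its levels is the intersection of the core with a foil.
\end{thm}

\begin{cor}\label{cor:evap}
For such a $c$, a.s., $F^c$ evaporates exactly those components of $\Gamma$ that
contain no channel. No family with graph $\Gamma$ evaporates a component that
contains a channel.
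\end{cor}

\begin{proof}
A component that meets the core of $F^c$ contains a finite sink or a tube.
Conversely, the set $B_0$ of a channel contains $F_s(B_{-|s|})$ for every word $s$,
whatever the coloring. It is thus unavoidable and meets the core.
\end{proof}

The proof of Theorem \ref{thm:tube} exploits the fact that stationarity of a weight
does not depend on the coloring, because the $\lambda_a$ are uniform. Below, all
weights are flow-adapted and have a finite Palm mean. Fix a stationary weight
$\pi$, possibly zero, for which $\mu(\pi>0)$ is maximal. It is obtained by summing
a maximizing sequence with small positive coefficients.

\begin{lem}\label{lem:prop}
Every stationary weight $v$ a.s.\ vanishes outside $\{\pi>0\}$ and is proportional
to $\pi$ on each component of this set. This remains true if $v$ depends on
additional independent marks.
\end{lem}

\begin{proof}
The first assertion follows by comparing $\pi$ with $\pi+v$, after averaging $v$ over
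the marks if there are any. For rational $t>0$, the function $u=\min(v,t\pi)$
satisfies $\sum_xu(x)\lambda(x,\{y\})\le u(y)$. By mass transport, the two sides have
the same Palm mean, so $u$ is stationary. Hence $v-u$ and $t\pi-u$ are stationary, and
the sets $\{v>t\pi\}$ and $\{v<t\pi\}$ are closed. It follows that $v/\pi$ is
constant along the edges of $\{\pi>0\}$.
\end{proof}

For an infinite component $D$ of $\{\pi>0\}$, put
\[
M_c(D)=\sup_{z\in D,\ s}\pi\big((F^c_s)^{-1}(z)\big),\qquad
M(D)=\sup_{c'}M_{c'}(D),
\]
where $c'$ ranges over all colorings of the sample, flow-adapted or not.
Call $c$ \emph{full} if a.s.\ $M_c(D)=M(D)$ for all such $D$.

\begin{lem}\label{lem:full}
The independent uniform coloring is full. If the flow is free, a generic recoloring
is full.
\end{lem}

\begin{proof}
Fix a rational $t>0$. A \emph{pattern} is a coloring of a finite non-empty connected
set $W\subset D$ such that $M_{c'}(D)>t$ for all its extensions $c'$. The weight of
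$(F^{c'}_s)^{-1}(z)$ depends only on the colors on the finite connected set
$D\cap\bigcup_{j\le|s|}\Gamma^{-j}(z)$. So $M(D)>t$ if and only if $D$ has a pattern,
and $M_c(D)>t$ if and only if $c$ extends one.

If $D$ has a pattern, then by (M2) it has infinitely many of least size. Since
$\Gamma$ is locally finite, infinitely many of these are pairwise disjoint. The
independent coloring a.s.\ extends one of them.

Now let the flow be free, and write $D(0)$ for the component of the origin in
$\{\pi>0\}$, taken empty if $\pi(0)=0$. For $\eps>0$, consider the set of recolorings with
\[
\fp\big[\,|D(0)|=\infty,\ M_c(D(0))\le t<M(D(0))\,\big]<\eps.
\]
It is open, because the event $M_c(D(0))>t$ is finitely certified. To see that it
is dense, start from any $c$ and intersect the cells of $\Pi_n$ with the infinite
components $D$. In each intersection that contains a pattern, impose one of least
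size. If $M(D(0))>t$, the intersection containing $0$ eventually contains a
pattern, the size of the chosen pattern stays bounded, and the size of the
intersection tends to infinity. The $\mu$-measure of the modified set is at most
the Palm mean of the ratio of these sizes, by mass transport. Both this measure and
the displayed probability therefore tend to $0$. Baire's theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tube}]
Let $c$ be full. Write $F$ for $F^c$, let $w$ be its weight, and let $D$ be an
infinite component of its core. By Lemma \ref{lem:prop}, $D$ is a component of
$\{\pi>0\}$, on which $w$ is a positive multiple of $\pi$. A point outside $D$ with
a path into $D$ has weight zero, so all preimages are taken inside $D$ in this proof.
Fullness and Proposition \ref{prop:w}(i) give
\begin{equation}\label{eq:all}
w\big((F^{c'}_s)^{-1}(z)\big)\le1
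\quad\text{for all $z\in D$, all $s$ and all colorings $c'$.}
\end{equation}

\emph{Step 1: $D$ has no cycle.} Suppose that $Z\subset D$ is a cycle, and let $H$ be
the set of points of $D$ from which $Z$ can be reached. Give one color $a$ to the
edges of $Z$ and, at every other point of $H$, to the first edge of a shortest
path to $Z$. The preimages of $Z$ under the words $a^n$ increase to $H$, so
$w(H)\le|Z|$ by (\ref{eq:all}). As $\Gamma^{-1}(H)=H$, Lemma \ref{lem:cons}(ii) shows
that $H$ is closed. Hence $H=D$ and $w(D)<\infty$. The points of $D$ where $w$ is
largest then form a finite non-empty set, which contradicts (M2).

\emph{Step 2: $w(\Gamma^{-n}(z))\le1$ for all $z\in D$ and $n\ge0$.} Otherwise
$\Gamma^{-n}(z)$ contains on average more than one point of $P_\gamma$. It thus
contains points $x\neq y$ with $\Q[x,y\in P_\gamma]>0$. By Proposition
\ref{prop:w}(ii), there is a word $s$ for which $F_s^{-1}(x)$ and $F_s^{-1}(y)$ both
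have weight greater than $1/2$. Let $(x_i)$ and $(y_i)$ be paths of length $n$ from
$x$ and $y$ to $z$.

Suppose that $x_i\ne y_i$ and that, for some coloring and some word $s'$, the fibers
over these two points have weight greater than $1/2$. By Step 1, one of the two
points, say $x_i$, has no path of positive length into $\{x_i,y_i\}$. Changing the
colors at $x_i$ therefore leaves both fibers unchanged. Give the edge
$x_i\to x_{i+1}$ the color $a$ of the edge $y_i\to y_{i+1}$. For the word $s'a$, the
fibers over $x_{i+1}$ and $y_{i+1}$ contain the previous fibers over $x_i$ and $y_i$
respectively. When the two paths first meet, this procedure yields a fiber of
weight greater than $1$, contrary to (\ref{eq:all}).

\emph{Step 3: construction of the levels.} Call \emph{level} any set
$\Gamma^{-n}(z)$, $z\in D$, of weight $1$. The foil of a point of $D$ is finite, so it
is a fiber of some $F_{\alpha_n}$, and it has weight $1$. By Step 2 and the
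positivity of $w$ on $D$, its intersection with $D$ is a level. Thus the levels
cover $D$.

If $B$ is a level, Step 2 and Lemma \ref{lem:cons}(ii) show that $\Gamma^{-1}(B)$ is a
level and that all edges from it end in $B$. Consequently
$F_s^{-1}(B)=\Gamma^{-m}(B)$ for every word $s$ of length $m$.
Let $B,B'$ be levels with $I=B\cap B'\ne\emptyset$. Then $F_s^{-1}(I)$ depends only on
the length of $s$, so its weight is $w(I)$ by stationarity. By Proposition
\ref{prop:w}(ii), $w(I)$ is an integer. Hence $w(I)=1$ and $B=B'$.

The levels thus partition $D$ into finite sets. The map $B\mapsto\Gamma^{-1}(B)$ is
injective on levels. It is onto, since a level with an edge into $B$ equals
$\Gamma^{-1}(B)$. As $D$ is connected and infinite, this map has a single orbit, which
is infinite. Finally, $\Gamma(\Gamma^{-1}(B))=B$, because stationarity gives each
point of $D$ an in-neighbor in $D$. So $D$ is a tube.
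\end{proof}

For instance, let $F_a$ and $F_b$ send each point of a Poisson process on $\R$ to its
first and second neighbors on the right. Both are bijective, so all points are of
class $\IF$. There is no channel, since $n+1$ points can be reached from any
point in exactly $n$ steps. After the two colors are exchanged at each point
independently with probability $1/2$, all points are of class $\II$.

\section{The Number of Foils}\label{sec:sync}

\subsection{Foils of a Sink}

The \emph{period} $q$ of a sink is the greatest common divisor of the lengths of its
cycles. The sink splits into $q$ \emph{cyclic classes}, and every edge leads from one
class to the next. Points in different classes never merge, so a sink meets at least
$q$ foils. For one point-shift, an infinite component has infinitely many foils. For
families, the lower bound can be attained, with a word that depends neither on the
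sample nor on the sink.

\begin{thm}\label{thm:sync}
Suppose that the flow is free. There are a recoloring $c$, satisfying the conclusion
of Theorem \ref{thm:tube}, and a deterministic rich future $\alpha$ with the following
property. Almost surely, two points of a sink are in the same foil of $F^c$ along
$\alpha$ if and only if they are in the same cyclic class.
\end{thm}

Fix a letter $a$. Let $\Psi$ be the union of the infinite sinks, and $\Psi_p$ the
union of those that contain a cycle of length $p$. On $\{0\in\Psi\}$, let $D(0)$ now
denote the sink of the origin, $q$ its period, and $N_r$ the set of its points of norm
at most $r$. An \emph{$a$-cycle} is a cycle whose edges all have color $a$.

\begin{lem}\label{lem:gather}
A generic recoloring $c$ has the following property. For all $p,r\ge1$ and $\eps>0$,
there is a word $s$ such that
\[
\fp\big[0\in\Psi_p,\ F^c_s(N_r)\text{ is not contained in an $a$-cycle of length }p\big]<\eps.
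\]
\end{lem}

\begin{proof}
For fixed $p,r,\eps$, the recolorings admitting such a word form an open set, since
containment in an $a$-cycle is finitely certified. It suffices to prove that this set
is dense. Fix a recoloring and $\eta>0$. The letter $F$ refers to the coloring
currently in force.

For $x\in\Psi_p$, let $R_n(x)$ be the strongly connected component of $x$ in the graph
induced on its $\Pi_n$-cell. The sets $R_n(x)$, called \emph{$n$-cells}, form nested
partitions of $\Psi_p$, and they increase to the sink of $x$. Choose $m$, and then $M$,
such that
\[
F_a(x)\in R_m(x)\quad\text{and}\quad 2\le|R_m(x)|\le M
\]
for all $x\in\Psi_p$ outside a set of $\mu$-measure at most $\eta$. Call \emph{block} an
$m$-cell with between $2$ and $M$ points. Recolor the exceptional points of the blocks
so that $F_a$ maps every block into itself.

A \emph{well} is a pair $(Z,U)$, where $Z$ is a cycle of length $p$ and $U$ is a
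$j$-cell, for some $j\ge m$, containing all points reachable from $Z$ in at most $M$
steps. Every sink of $\Psi_p$ contains a well. For $n\ge m$, an $n$-cell $R$ is
\emph{active} if it contains a well. In each active cell, choose a well with $|U|$
minimal. A block of an active cell $R$ is \emph{kept} if it is disjoint from $U$ and
all points reachable from it in at most $M$ steps are in $R$.

On $\{0\in\Psi_p\}$, the cell $R_n(0)$ is eventually active, and $|U|/|R_n(0)|\to0$.
By mass transport, the union of the chosen sets $U$ has measure tending to $0$.
One can therefore fix $n$ such that the blocks that are not kept have total measure
less than $\eta$, and such that, outside an event of probability less than $\eps/2$,
$0\in\Psi_p$ implies that $R_n(0)$ is active and contains $N_r$. Fix also $N$ with
$\fp[0\in\Psi_p,\ |R_n(0)|>N]<\eps/2$.

In an active cell $R$, contract $U$ and each kept block to single vertices. Let
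$\delta(x)$ be the directed distance from $x$ to $U$ in the resulting graph. It is
finite because $R$ is strongly connected. Outside the kept blocks, recolor $R$ by
giving the color $a$ to:
\begin{itemize}
\item the edges of $Z$;
\item at a point of $U\setminus Z$, the first edge of a shortest path to $Z$ inside $U$;
\item at any remaining point, an edge inside $R$ along which $\delta$ decreases.
\end{itemize}
The total modification has measure at most $2\eta$.

Let $R$ be active with $|R|\le N$. The map $F_a$ sends $R$ into itself and does not
increase $\delta$. Its set $T$ of periodic points in $R$ consists of $Z$ and of points of
kept blocks. The word $a^N$ maps $R$ into $T$ and $U$ into $Z$. Call \emph{move} a word
$ua^N$ with $|u|\le M$. By the definitions of wells and of kept blocks, every move maps
$T$ into $T$ and $Z$ into $Z$.

If $x\in T\setminus Z$, a path of length at most $M$ leads from $x$, through its block,
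to a point with smaller $\delta$. So some move decreases $\delta(x)$, and a product of
at most $N$ moves takes $x$ into $Z$. Treating the points one after another, one gets a
product of at most $N^2$ moves that takes all of $T$ into $Z$.

Let $s$ be $a^N$ followed by the concatenation of \emph{all} products of at most $N^2$
moves. This finite word does not depend on $R$, and $F_s(R)\subset Z$ for every active
cell with $|R|\le N$. It has the required property.
\end{proof}

\begin{lem}\label{lem:div}
Let $c$ be as in Lemma \ref{lem:gather}. Let $Y$ be a random finite subset of $D(0)$,
defined on $\{0\in\Psi\}$, and let $\eps>0$. There is a word $s$ such that, outside an
event of Palm probability less than $\eps$, $F^c_s$ is constant on the intersection of
$Y$ with each cyclic class.
\end{lem}

\begin{proof}
Write $F$ for $F^c$. Let $H_\ell$ be the event that $0\in\Psi$ and that the cycle
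lengths of $D(0)$ not exceeding $\ell$ have greatest common divisor $q$. These events
increase to $\{0\in\Psi\}$. Fix $\ell$, and let $\mathbf E$ denote integration with
respect to $\fp$ over $H_\ell$. A \emph{cloud} is a random non-empty subset of $D(0)$,
defined on $H_\ell$, whose cardinality is bounded by a constant. Put
\[
\nu(S)=\inf_s\mathbf E|F_s(S)|,\qquad \nu^*=\sup_{S\text{ cloud}}\nu(S).
\]
A cloud is contained in $N_r$, for large $r$, outside an event of small probability.
So Lemma \ref{lem:gather} applies to clouds. Applying it successively for
$p=1,\ldots,\ell$, each time to the current image of $S$, gives
\begin{equation}\label{eq:nu}
\nu(S)\le\mathbf E\min(|S|,\ell).
\end{equation}
In particular $\nu^*$ is finite. The main point is that $\nu^*\le\mathbf Eq$.

Fix $\eta>0$. Take a cloud with $\nu>\nu^*-\eta$ and replace it by an image of nearly
minimal mean size. The resulting cloud $S$ satisfies
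\[
\nu^*-\eta<\nu(S)\le\mathbf E|S|<\nu^*+\eta.
\]
Let $p\le\ell$. Choose $s$ such that, on $H_\ell\cap\{0\in\Psi_p\}$ and outside an event
of probability at most $\eta$, $F_s(S)$ lies in an $a$-cycle $Z$ of length $p$. The cloud
$S'=\bigcup_{0\le j<p}F_{sa^j}(S)$ is then equal to $Z$. Choose $t$ with
$\mathbf E|F_t(S')|<\nu^*+\eta$. For $0\le j<p$, the variables
\[
|S|-|F_{sa^jt}(S)|\qquad\text{and}\qquad|F_t(S')|-|F_{sa^jt}(S)|
\]
are non-negative integers with integral less than $2\eta$. Hence, on
$H_\ell\cap\{0\in\Psi_p\}$ and outside an event of probability at most $(4p+1)\eta$, one
has $|F_s(S)|=|S|$, and $F_t$ maps each of the $p$ rotations of $F_s(S)$ along $Z$
bijectively onto $F_t(Z)$.

One concludes by a count that is classical for finite automata (compare
\cite{OB,Fr}). Fix $y\in F_t(Z)$ and count in two ways the pairs $(x,j)$ with
$x\in F_s(S)$, $0\le j<p$ and $F_t(F_a^j(x))=y$. This gives
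\[
p=|S|\cdot|Z\cap F_t^{-1}(y)|.
\]
Thus, outside an event of probability at most $5\ell^2\eta$, $|S|$ divides all cycle
lengths of $D(0)$ up to $\ell$, and hence divides $q$. By (\ref{eq:nu}),
$\nu^*-\eta<\mathbf Eq+5\ell^3\eta$. Letting $\eta\to0$ gives $\nu^*\le\mathbf Eq$.

Now choose $\ell$ and a cloud $S\supset\{F_a^j(0):0\le j<\ell\}$ such that, on
$\{0\in\Psi\}$ and outside an event of probability less than $\eps/2$, $H_\ell$ holds and
$Y\subset S$. Since $S$ meets all cyclic classes, $|F_s(S)|\ge q$ for every $s$, with
equality exactly when $F_s$ is constant on the intersection of $S$ with each class. As
$\nu(S)\le\mathbf Eq$, some $s$ achieves equality outside an event of probability less
than $\eps/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sync}]
By Baire's theorem, there is a full recoloring with the property of Lemma
\ref{lem:gather}. The periodic road coloring theorem \cite{Tr,BP,BF} states that a finite
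strongly connected graph of constant out-degree and period $q$ has a coloring under
which some word has an image of $q$ points. Such a word is constant on each cyclic
class. Use such a coloring on every finite sink, and call the result $c$. Finite sinks are
disjoint from $\Psi$ and, by Lemma \ref{lem:cons}, from the infinite components of
$\{\pi>0\}$. So $c$ is still full and still has the property of Lemma \ref{lem:gather}.

Enumerate the finite words as $u_1,u_2,\ldots$ and let $t_1$ be the empty word. Given
$t_n$, let $s_n$ be the word provided by Lemma \ref{lem:div} for $Y=F^c_{t_n}(N_n)$ and
$\eps=2^{-n}$, and put $t_{n+1}=t_ns_nu_n$. The words $t_n$ are prefixes of a rich future
$\alpha$. By the Borel--Cantelli lemma, $\fp$-a.s.\ on $\{0\in\Psi\}$, the origin merges
along $\alpha$ with every point of its cyclic class. The same then holds a.s.\ for all
points of $\Psi$. In a finite sink, each class merges because the word provided by the
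road coloring theorem occurs in $\alpha$.
\end{proof}

\subsection{Comments and Examples}

Freeness is needed. On the randomly shifted lattice $\Z$, with no further randomness,
let the point-shifts be the translations by $-1$, $0$ and $1$. The graph is a sink of
period one, but every recoloring consists of translations.

The existence of a clumping is needed too. If $\Gamma$ is strongly connected of period
one, the fibers of the maps $F^c_{\alpha_n}$ in Theorem \ref{thm:sync} form a clumping.
So this theorem, unlike Theorem \ref{thm:class}, does not extend to non-amenable
unimodular networks.

Finally, two points of a sink are in the same cyclic class exactly when they have paths
of equal length to a common point. One might hope to merge all such pairs in any graph
where this relation is an equivalence relation. This is false.

\begin{exm}
Put $m_0=0$, $\ell_n=m_n+n+2$ and $m_{n+1}=m_n+2\ell_n$. Consider the integer intervals
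$I_n=(m_n,m_n+\ell_n]$ and $J_n=(m_n+\ell_n,m_{n+1}]$. The vertices of \emph{stage} $n$
are the binary sequences $(x_i)_{i\ge n}$, whose first $n$ coordinates are regarded as
erased. From such a vertex, a double edge erases $x_n$ together with the coordinates in
$I_n$ if $x_n=0$, or those in $J_n$ if $x_n=1$. The next $\ell_n$ steps rewrite the erased
interval from left to right, with one edge for each value of the new bit. They end at a
vertex of stage $n+1$.

To obtain a point process on $\R$, place the orbit of a uniform sequence under the dyadic
odometer on a randomly shifted copy of $\Z$. These are the vertices of stage $0$. Place
every other vertex to the right of the one obtained by filling its blanks with zeros, at
an offset in $(0,1)$ that encodes its set of blanks. The intensity is at most
$\sum_n2^{1-n}$, and the flow is free. A recoloring is a measurable function of the
vertex. Two points have paths of equal length to a common point if and only if they are
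at the same distance from stage $0$. Indeed, they differ in finitely many coordinates, and
once the current stage is completed, each erased interval can be rewritten as it was.

Fix any recoloring and any future. Let $x$ be a uniform vertex of stage $0$, and let $x'$
differ from it only in coordinate $0$. On reaching stage $n$, both trajectories still agree
with $x$ beyond $m_n$. If they are distinct there and equal at stage $n+1$, their $n$-th
bits differ. The one with bit $0$ must then rewrite $I_n$ as $(x_i)_{i\in I_n}$. What it
writes is a function of the coordinates of $x$ beyond $I_n$ and of at most $m_n$ further
bits. A union bound over these bits bounds the probability of this event by
$2^{m_n-\ell_n}=2^{-n-2}$. Hence $x$ and $x'$ merge with probability at most $1/2$.
\end{exm}

\begin{thebibliography}{99}

\bibitem{BH} F. Baccelli and M.-O. Haji-Mirsadeghi,
\emph{Point-shift foliation of a point process}, arXiv:1601.03653.

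\bibitem{BHK} F. Baccelli, M.-O. Haji-Mirsadeghi and A. Khezeli,
\emph{Eternal family trees and dynamics on unimodular random graphs}, arXiv:1608.05940.

\bibitem{BK} F. Baccelli and A. Khezeli,
\emph{Indistinguishability in one-or-two-ended forests on unimodular random graphs},
arXiv:2603.19717.

\bibitem{BP} M.-P. B\'eal and D. Perrin,
\emph{A quadratic algorithm for road coloring}, arXiv:0803.0726.

\bibitem{BF} G. Budzban and P. Feinsilver,
\emph{The generalized road coloring problem and periodic digraphs},
Appl. Algebra Engrg. Comm. Comput. \textbf{22} (2011).

\bibitem{CFW} A. Connes, J. Feldman and B. Weiss,
\emph{An amenable equivalence relation is generated by a single transformation},
Ergodic Theory Dynam. Systems \textbf{1} (1981).

\bibitem{FLT} P. A. Ferrari, C. Landim and H. Thorisson,
\emph{Poisson trees, succession lines and coalescing random walks},
Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{40} (2004).

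\bibitem{Fr} J. Friedman, \emph{On the road coloring problem},
Proc. Amer. Math. Soc. \textbf{110} (1990).

\bibitem{GH} G. R. Grimmett and M. Holmes,
\emph{Coalescence in Markov chains}, arXiv:2510.13572.

\bibitem{HP} A. E. Holroyd and Y. Peres,
\emph{Trees and matchings from point processes},
Electron. Comm. Probab. \textbf{8} (2003).

\bibitem{LT} G. Last and H. Thorisson,
\emph{Invariant transports of stationary random measures and mass-stationarity},
Ann. Probab. \textbf{37} (2009).

\bibitem{Me} S. Mellick,
\emph{The Palm groupoid of a point process and factor graphs on amenable and
Property (T) groups}, arXiv:2101.07238.

\bibitem{Mu} J. T. Murphy III,
\emph{Point-shifts of point processes on topological groups}, arXiv:1704.08333.

\bibitem{OB} G. L. O'Brien, \emph{The road-colouring problem},
Israel J. Math. \textbf{39} (1981).

\bibitem{SWY} F. Shinko, F. Weilacher and J. Yu,
\emph{Hyperfiniteness of bounded-to-one actions of commutative monoids},
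arXiv:2608.18439.

\bibitem{Ti} \'A. Tim\'ar, \emph{Tree and grid factors of general point processes},
Electron. Comm. Probab. \textbf{9} (2004).

\bibitem{Tr} A. N. Trahtman, \emph{The road coloring problem},
Israel J. Math. \textbf{172} (2009).

\bibitem{TT} A. Tserunyan and R. Tucker-Drob,
\emph{The Radon--Nikodym topography of acyclic measured graphs}, arXiv:2512.24741.

\bibitem{Ya} K. Yano,
\emph{Random walk in a finite directed graph subject to a road coloring},
arXiv:1005.0079.

\end{thebibliography}

\end{document}
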